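\documentclass{lmcs}

\usepackage{hyperref,amsmath,amssymb}

\newcommand{\col}{\mathsf{col}}
\newcommand{\vphi}{\varphi}
\newcommand{\FMD}{\mathsf{FMD}}
\newcommand{\oneFMD}{\mathsf{1playerFMD}}
\newcommand{\Zp}{\mathbb{Z}^+}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{The Reach of One-to-Two-Player Lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent A one-to-two-player lifting theorem derives simple optimal strategies in two-player games on graphs from simple optimal strategies in one-player games. Kozachinskiy (STACS 2022) proved such a theorem for growing memory. It assumes that, for every $n$, one automaton with $f(n)$ states, reading only the colors of edges, is a sufficient memory for all one-player games with up to $n$ nodes. For $f\notin\Omega(n)$, it gives a finite bound $g_f(n)$ on the memory in two-player games.

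We study three ways of strengthening this theorem: letting the automaton read edges, lowering the bound, and letting the automaton depend on the graph.
\begin{itemize}
\item There is a payoff function for which four states of edge-reading memory suffice for both players in all one-player games, while a two-player game with two nodes requires infinite memory. This answers a question of Kozachinskiy.
\item For every $f\ge 3$, the bound $g_f$ is optimal up to a constant factor in its argument and an additive constant. For example, memory $n^\gamma$ in one-player games, $0<\gamma<1$, becomes $\Theta(n^{\gamma/(1-\gamma)})$ in the worst case.
\item We extend the theorem to color-reading automata that depend on the graph, provided that $f(n)=o(\log n/\log\log n)$ on an infinite subsequence. The extension fails for some $f(n)=O(\sqrt n\log^{3/2}n)$.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

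Two players, Max and Min, move a token along the edges of a finite directed graph, called an \emph{arena}. Every node belongs to one of them, and its owner picks the next edge. Edges carry colors from a finite set $C$, so an infinite play spells a sequence in $C^\omega$. A \emph{payoff function} $\vphi$ maps such sequences to a linearly ordered set. Max wants the payoff to be large and Min wants it to be small. Two strategies form an \emph{equilibrium} if neither player gains by deviating, whatever the starting node.

In reactive synthesis, the players are a controller and its environment, and a strategy is a design for the controller. One therefore looks for equilibria whose strategies remember little about the past. Memory is modeled by a finite automaton that runs along the play. If the automaton reads edges, the memory is called \emph{general}. If it reads only their colors, the memory is called \emph{chromatic}, and the automaton is called a \emph{skeleton}.

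\subsection{One-to-two-player lifting}

An arena is \emph{one-player} if one of the players never has a choice in it. Playing optimally in such an arena amounts to finding a best path in a graph, which is usually much easier than solving a game. Lifting theorems say that this easier case can be enough.

Gimbert and Zielonka~\cite{GZ} proved that if no memory is needed in one-player arenas, then none is needed in any arena. Bouyer et al.~\cite{BLORV} proved the same with any fixed skeleton in place of no memory. They also showed that finite memory in one-player arenas, with no bound on its size, does not imply finite memory in all arenas.

Kozachinskiy~\cite{K} allowed the skeleton to grow with the arena. For $f\colon\Zp\to\Zp$, let $\FMD(f)$ consist of the payoff functions with the following property: for every $n$ there is one skeleton with at most $f(n)$ states which suffices for an equilibrium in all arenas with at most $n$ nodes. The class $\oneFMD(f)$ is defined in the same way, using only one-player arenas. Let $\FMD$ be the union of all classes $\FMD(f)$. Put
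\[
g_f(n)=\inf\Big\{f(m)\ \Big|\ m\in\Zp,\ \frac{f(m)}{m+1}\le\frac1{2n}\Big\},
\]
where $\inf\varnothing=\infty$. This is finite for all $n$ exactly when $f\notin\Omega(n)$, that is, when $\inf_m f(m)/m=0$.

\begin{thm}[\cite{K}]\label{thm:K}
If $f\notin\Omega(n)$, then $\oneFMD(f)\subseteq\FMD(g_f)$.
\end{thm}

In~\cite{K}, the bound is $f(m)$ for the least $m$ satisfying the inequality. This equals $g_f(n)$ for non-decreasing $f$, and the same proof gives $g_f(n)$ for all $f$. It is also shown there that $\oneFMD(2n+2)\nsubseteq\FMD$.

\subsection{Our results}

Theorem~\ref{thm:K} leaves three questions. Must the memory be chromatic? Is the increase from $f$ to $g_f$ necessary? Must all arenas of a given size share a skeleton?

The first question is posed in~\cite{K}, in the following form: can a payoff function need only constant general memory in one-player arenas and still lack finite-memory equilibria in two-player arenas? We show that it can.

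\begin{thm}\label{thm:general}
There is a prefix-independent payoff function $\vphi\colon\{0,1\}^\omega\to\{0,1\}$ such that
\begin{itemize}
\item[\textbf{(a)}] every one-player arena has an equilibrium of two strategies with $4$ states of general memory;
\item[\textbf{(b)}] some arena with $2$ nodes has no equilibrium of two finite-memory strategies, chromatic or not.
\end{itemize}
\end{thm}

Thus, for general memory, lifting holds with one state and fails with four. The payoff function is explicit: Max wins if the play is ultimately periodic and the last non-zero digit of its least period in base $5$ is $1$ or $4$.

Next, we match the bound of Theorem~\ref{thm:K} from below, for all growth rates and all arena sizes.

\begin{thm}\label{thm:optimal}
Let $f\colon\Zp\to\Zp$ satisfy $f(m)\ge3$ for all $m$. There is a prefix-independent $\vphi\in\oneFMD(f)$ over four colors with the following property. For every $n$, some arena with $72n$ nodes has no equilibrium in which the strategy of Max has fewer than $g_f(n)-2$ states of general memory.
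\end{thm}

So the worst-case memory needed by functions from $\oneFMD(f)$ in arenas with $72n$ nodes lies between $g_f(n)-2$ and $g_f(72n)$. It is $\Theta(n^{\gamma/(1-\gamma)})$ when $f(m)=\Theta(m^\gamma)$ with $0<\gamma<1$, and it is $2^{\Theta(n)}$ when $f(m)=\Theta(m/\log m)$. The theorem also covers the case $g_f(n)=\infty$, where no finite memory suffices. Hence, for $f\ge 3$,
\[
\oneFMD(f)\subseteq\FMD\iff f\notin\Omega(n).
\]
The example in~\cite{K} gives non-inclusion for $f(n)\ge 2n+2$.

The third question is raised in a remark in~\cite{K}. Let $\oneFMD^*(f)$ consist of the payoff functions for which every one-player arena with at most $n$ nodes has an equilibrium with \emph{its own} skeleton with at most $f(n)$ states. This class contains $\oneFMD(f)$. For slowly growing $f$, lifting holds under this weaker hypothesis, and even produces a common skeleton.

\begin{thm}\label{thm:dependent}
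Let $\vphi\in\oneFMD^*(f)$ be a payoff function over $c$ colors, and assume that $\liminf_{m\to\infty} f(m)\log\log m/\log m<1/c$. Then
\[
g^*_f(n)=\inf\big\{f(m)^2\ \big|\ m\ge 2n\cdot f(m)^{cf(m)+2}\big\}
\]
is finite for all $n$, and $\vphi\in\FMD(g_f^*)$.
\end{thm}

This does not extend to all sublinear $f$.

\begin{thm}\label{thm:sqrt}
For some $f(n)=O(\sqrt n\log^{3/2}n)$ we have $\oneFMD^*(f)\nsubseteq\FMD$.
\end{thm}

\subsection{Other related works and concluding remarks}

Gaps between one-player and two-player general memory were known under hypotheses on one player only. Kozachinskiy~\cite{Kstate} gives a payoff function for which Max needs two states when playing alone and unboundedly many against an opponent. Casares and Ohlmann~\cite{CO} give, for every $n$, an objective where these numbers are $2$ and $n$. In Theorem~\ref{thm:general}, the hypothesis holds for both players, as in~\cite{GZ,BLORV,K}, and infinite memory is needed in a fixed arena.

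Dantam and Mayr~\cite{DM} show that lifting fails for memoryless \emph{randomized} strategies; our strategies are deterministic. Lifting theorems are also known for stochastic games~\cite{BORV} and for arenas with colored nodes~\cite{BL}. General and chromatic memory are compared in~\cite{LR,Kstate,Ksep}.

Three gaps remain. We do not know whether lifting holds for two or three states of general memory; our method cannot reach two (Remark~\ref{rem:two}). We have not located the barrier between Theorems~\ref{thm:dependent} and~\ref{thm:sqrt}. Finally, we have not optimized the constant $72$.

\bigskip

\textbf{Organization of the paper.} Section~\ref{sec:prel} contains definitions and tools, and Section~\ref{sec:over} outlines the arguments. Theorems~\ref{thm:general}--\ref{thm:sqrt} are proved in Sections~\ref{sec:general}--\ref{sec:sqrt}, in this order.

\section{Preliminaries}\label{sec:prel}

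\textbf{Notation.} $\Zp$ is the set of positive integers, and logarithms are binary. For a non-empty word $w$, we write $w^\omega=www\ldots$ Such a word is \emph{primitive} if it is not a power of a shorter word. In that case, the least period of every suffix of $w^\omega$ is $|w|$. Words $x,y$ \emph{commute} if $xy=yx$.

\subsection{Arenas and equilibria}

An arena $\cA$ is a finite directed graph, possibly with loops and parallel edges, in which every node has an outgoing edge. Its nodes are divided between Max and Min, and its edges are colored by elements of a finite set $C$. The sequence of colors along a path $h$ is $\col(h)$. A \emph{cycle} is a non-empty closed path; it is \emph{simple} if it passes through no node twice. A \emph{component} is a strongly connected component with at least one edge. Every infinite path eventually stays in one component.

An arena is one-player if all nodes of some player have out-degree $1$. The other player is then called \emph{active}.

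A payoff function is a map $\vphi$ from $C^\omega$ to a linearly ordered set. We abbreviate $\vphi(\col(h))$ to $\vphi(h)$. The function is \emph{prefix-independent} if $\vphi(w\alpha)=\vphi(\alpha)$ for all $w\in C^*$ and $\alpha\in C^\omega$.

A strategy of a player assigns an outgoing edge to every finite path, possibly of length $0$, that ends in a node of this player. Strategies $\sigma$ of Max and $\tau$ of Min determine a play $h(v,\sigma,\tau)$ from each node $v$. They form an equilibrium if
\[
\vphi(h(v,\sigma',\tau))\le\vphi(h(v,\sigma,\tau))\le\vphi(h(v,\sigma,\tau'))
\]
for all $v,\sigma',\tau'$. Such equilibria are called uniform in~\cite{K}.

\subsection{Memory}

A \emph{memory structure} is a deterministic finite automaton over the edges of an arena. A skeleton is a deterministic finite automaton over $C$; we view it as a memory structure that looks only at colors. A strategy is an \emph{$\cM$-strategy} if its move depends only on the current node and on the state reached by $\cM$ on the current path. If $\cM$ is a memory structure with $k$ states, the strategy \emph{has $k$ states of general memory}. An \emph{$\cM$-equilibrium} is an equilibrium of two $\cM$-strategies.

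For a skeleton $\cM$ with transition function $\delta$, the \emph{product} $\cM\times\cA$ has nodes $(q,v)$, where $q$ is a state and $v$ is a node of $\cA$. Each edge $e$ from $v$ to $v'$ gives, for every $q$, an edge of the same color from $(q,v)$ to $(\delta(q,\col(e)),v')$. Fixing one outgoing edge at each node of the product defines $\cM$-strategies in $\cA$.

The following standard observation reduces our one-player upper bounds to finding cycles.

\begin{lem}\label{lem:uniform}
Let $\vphi$ be prefix-independent, $\cA$ a one-player arena, and $\cM$ a skeleton. Assume that for every infinite path $h$ in $\cM\times\cA$ there is a simple cycle $\gamma$, of $\cM\times\cA$ or of $\cA$, such that $\gamma$ is reachable from the start of $h$ and $\gamma^\omega$ is at least as good for the active player as $h$. Then $\cA$ has an $\cM$-equilibrium.
\end{lem}
\begin{proof}
Following a simple cycle of $\cA$ forever leads, in the product, to a simple cycle with the same payoff. So we may consider only cycles of the product. Choose a simple cycle that is best for the active player. At its nodes, follow it. At all other nodes that can reach it, follow shortest paths to it. No edge leads from the remaining nodes to those already treated, so we can repeat the procedure on the remaining nodes. From every node, the resulting strategy obtains the payoff of the best reachable simple cycle. By assumption, no path is better.
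\end{proof}

\subsection{Known results}

We use the quantitative statement behind Theorem~\ref{thm:K}.

\begin{thm}[\cite{K}]\label{thm:Kquant}
Let $\cM$ be a skeleton with $k$ states. If all one-player arenas with at most $2nk-1$ nodes have an $\cM$-equilibrium, then so do all arenas with at most $n$ nodes.
\end{thm}

We also need two facts about words. The first is classical. The second goes back to Spehner, to Barbin-Le Rest and Le Rest, and to Shyr and Yu~\cite{SY}; see~\cite{HRS} for a proof and the history.

\begin{thm}\label{thm:words}
Let $x,y$ be non-commuting words.
\begin{itemize}
\item[\textbf{(a)}] Different finite sequences of $x$'s and $y$'s have different concatenations.
\item[\textbf{(b)}] There is at most one pair $i,j\in\Zp$ for which $x^iy^j$ is not primitive.
\end{itemize}
\end{thm}

\section{Overviews of the Proofs}\label{sec:over}

\subsection{Theorem~\ref{thm:general}}
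We design a payoff function for which any real choice lets the active player win. If a component offers such a choice, it contains two simple cycles through a common node whose colorings $x,y$ do not commute. Four states suffice to repeat any word $x^iy^j$ with $i+j\le4$. We color the integers so that the least periods of these repetitions always receive both colors. The coloring uses the last non-zero digit in a prime base, a device from Rado's work on partition regularity~\cite{R}. In a two-player arena, a finite-memory strategy turns the game into a one-player game for the opponent, who then wins.

\subsection{Theorem~\ref{thm:optimal}}
We start from the counting game of~\cite[Section 3.4]{BLORV}, which is also used in~\cite{K}. In our version, Min raises a counter to at most $K$, and Max must bring it back to exactly $0$. This costs Max $K$ states. We slow the game down so that the counter changes once in $\ell$ steps. In a one-player arena with $m$ nodes, only $O(m/\ell)$ counter values should then matter.

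A small skeleton cannot check the speed of the play. So we make the speed the first coordinate of the payoff and let it determine $K$. The active player may then keep to a subgraph in which all cycles have the same speed, and there the estimate $O(m/\ell)$ holds.

\subsection{Theorems~\ref{thm:dependent} and~\ref{thm:sqrt}}
Suppose that every skeleton from some family fails on a small one-player arena with the same active player. Then they all fail on the disjoint union of these arenas. This observation is used for constant memory in~\cite{Ksep}. Tracking sizes and applying Theorem~\ref{thm:Kquant} gives Theorem~\ref{thm:dependent}.

For Theorem~\ref{thm:sqrt}, we assign random winners to ultimately periodic sequences. Given a one-player arena, we find a small modulus $p$ such that counting steps modulo $p$ makes many different periodic plays available in each component that offers a choice. Both players win some of these plays.

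\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

\subsection{Forks}

Call a strongly connected graph with at least one edge \emph{rigid} if any two infinite paths in it from the same node have the same coloring. A prefix-independent payoff function is constant on the infinite paths of a rigid graph.

A \emph{fork} is a pair of simple cycles $\gamma_1,\gamma_2$ starting at the same node $a$ such that
\begin{itemize}
\item $\col(\gamma_1)$ and $\col(\gamma_2)$ do not commute;
\item in the union of the two cycles, every node other than $a$ has one outgoing edge.
\end{itemize}

\begin{lem}\label{lem:fork}
Every component that is not rigid contains a fork.
\end{lem}
\begin{proof}
Let $S$ be such a component. Simple cycles are rigid, so $S$ has a maximal rigid subgraph $H\ne S$. For a node $v$ of $H$, let $\alpha_v$ be the coloring of the infinite paths from $v$ in $H$. Some edge of $S$ outside $H$ starts at a node $a$ of $H$. Extend this edge by a shortest path to $H$. This gives a path $P$ from $a$ to a node $b$ of $H$, whose inner nodes are distinct and lie outside $H$. We have $\col(P)\alpha_b\ne\alpha_a$, since otherwise $H\cup P$ would be rigid.

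Let $\gamma_1$ be a simple cycle of $H$ starting at $a$. Let $\gamma_2$ follow $P$, then a shortest path in $H$ from $b$ to $\gamma_1$, and then $\gamma_1$ up to $a$; the last two parts may be empty. Then $\gamma_2$ is simple, and the union of the cycles branches only at $a$. For $x=\col(\gamma_1)$ and $y=\col(\gamma_2)$ we have
\[
yx^\omega=\col(P)\alpha_b\ne\alpha_a=x^\omega .
\]
Hence $x$ and $y$ do not commute.
\end{proof}

\subsection{An arena with no finite-memory equilibrium}

Let $\mathcal B$ have one node of Max and one node of Min. From each node, two edges, colored $0$ and $1$, lead to the other node.

\begin{lem}\label{lem:two}
Let $\vphi\colon\{0,1\}^\omega\to\{0,1\}$ be prefix-independent and equal to $0$ on all sequences that are not ultimately periodic. Assume that for all non-commuting $x,y$, some non-empty concatenation $w$ of $x$'s and $y$'s has $\vphi(w^\omega)=1$. Then $\mathcal B$ has no equilibrium in which the strategy of Min has finite general memory.
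\end{lem}
\begin{proof}
Let $(\sigma,\tau)$ be an equilibrium, and fix a starting node. Min can choose her colors so that they form a sequence that is not ultimately periodic. Then the whole play is not ultimately periodic either. So the payoff of the equilibrium is $0$.

Suppose that $\tau$ has finite memory. Consider the finite graph of all pairs (memory state, node) reachable in plays against $\tau$, with the moves consistent with $\tau$ as edges. Take a component that no edge leaves. It contains a pair at which Max moves, together with its two differently colored edges, so it is not rigid. By Lemma~\ref{lem:fork} it contains a fork. Max can reach this fork and obtain payoff $1$ in it, a contradiction.
\end{proof}

\subsection{The payoff function}

Write $t\in\Zp$ as $5^ds$ with $5\nmid s$. Put $\chi(t)=1$ if $s\equiv\pm1\pmod 5$, and $\chi(t)=0$ if $s\equiv\pm2\pmod5$. If $\alpha$ is ultimately periodic, let $\vphi(\alpha)=\chi(t)$, where $t$ is the least period of its periodic suffixes. Otherwise, let $\vphi(\alpha)=0$. This function is prefix-independent.

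\begin{lem}\label{lem:four}
If $x$ and $y$ do not commute, then $\vphi$ takes both values on the sequences $(x^iy^j)^\omega$ with $i,j\ge1$ and $i+j\le4$.
\end{lem}
\begin{proof}
We have $\chi(2t)\ne\chi(t)$ for all $t$. So we are done if $xy$ and $x^2y^2$ are both primitive. Otherwise, by Theorem~\ref{thm:words}(b), the words $x^2y$, $xy^2$, $x^3y$, $xy^3$ are all primitive. It remains to see that $\chi$ is not constant on their lengths.

Write $|x|=5^ds$ and $|y|=5^dr$ with $d$ maximal. By symmetry, assume $5\nmid s$. Multiplication by a non-zero residue modulo $5$ either preserves or swaps the sets $\{\pm1\}$ and $\{\pm2\}$. So we may assume $s\equiv1$. The four lengths, divided by $5^d$, then have the following residues:
\[
\begin{array}{c|ccccc}
r&0&1&2&3&4\\\hline
2+r&2&3&4&0&1\\
1+2r&1&3&0&2&4\\
3+r&3&4&0&1&2\\
1+3r&1&4&2&0&3
\end{array}
\]
Below the line, every column contains an element of $\{1,4\}$ and an element of $\{2,3\}$.
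\end{proof}

Part (b) of Theorem~\ref{thm:general} follows from Lemmas~\ref{lem:two} and~\ref{lem:four}.

\subsection{One-player arenas}

Take a one-player arena, and let $b\in\{0,1\}$ be the payoff that the active player prefers. Call a component \emph{winning} if it contains an infinite path with payoff $b$. Every winning component $S$ contains a cycle $\Gamma_S$ with $\vphi(\Gamma_S^\omega)=b$ that passes through each node at most four times. Indeed, if $S$ is rigid, any simple cycle will do. Otherwise $S$ contains a fork $\gamma_1,\gamma_2$, and Lemma~\ref{lem:four} provides a suitable $\Gamma_S=\gamma_1^i\gamma_2^j$ with $i+j\le 4$.

The cycles $\Gamma_S$ have no common nodes. For each node on one of them, number its occurrences on that cycle starting from $1$. Our memory structure has states $1,2,3,4$ and initial state $1$. Suppose that $\Gamma_S$ goes by an edge $e$ from the $k$th occurrence of $v$ to the $k'$th occurrence of $v'$. Then the strategy plays $e$ at $v$ in state $k$, and the memory changes from $k$ to $k'$ on reading $e$. All other transitions lead to state $1$. At nodes outside the cycles $\Gamma_S$, the strategy follows shortest paths to their union, if it is reachable. All remaining moves are arbitrary.

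If a winning component is reachable from the starting node, the play arrives at some $\Gamma_S$ in state $1$ and then follows it forever. If not, every path from this node has payoff $1-b$. So this strategy and the unique strategy of the other player form an equilibrium. This proves part (a). \qed

\begin{rem}\label{rem:two}
If two cycles colored $x$ and $y$ share just one node, a strategy with two states eventually repeats $x$, $y$ or $xy$. No $\{0,1\}$-valued payoff function takes both values on $x^\omega,y^\omega,(xy)^\omega$ for all non-commuting $x,y$. To see this, color each pair $1\le i<j\le6$ by the payoff of $(0^i1\,0^{i+1}1\cdots0^{j-1}1)^\omega$ and take a monochromatic triangle. So an example with two states would need a different idea.
\end{rem}

\section{Proof of Theorem~\ref{thm:optimal}}\label{sec:optimal}

\subsection{The payoff function}

Let $C=\{0,+,-,\#\}$. A \emph{phase} of a sequence is the word between two consecutive occurrences of $\#$. The \emph{running sum} of a phase starts at $0$, goes up by $1$ at each $+$, and goes down by $1$ at each $-$. For $K\in\Zp\cup\{\infty\}$, call a phase \emph{$K$-good} if one of the following holds:
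\begin{itemize}
\item[\textbf{(i)}] its running sum is never negative and ends at $0$;
\item[\textbf{(ii)}] its running sum reaches $K+1$ without having been negative before.
\end{itemize}
A $K$-good phase is $K'$-good for every $K'\le K$.

Define $\psi_K\colon C^\omega\to\{0,1\}$ as follows. If $\alpha$ contains infinitely many $\#$'s, then $\psi_K(\alpha)=1$ exactly when infinitely many of its phases are $K$-good. Otherwise, $\psi_K(\alpha)=1$ exactly when $\alpha$ contains infinitely many $+$'s.

The \emph{density} of a finite word, or of a cycle, is the fraction of its colors that differ from $0$. For $\alpha\in C^\omega$, let $d_t$ be the number of non-zero colors among the first $t$, and let $\theta=\limsup_t d_t/t$. Put
\[
K(\theta)=\inf\{f(m)\mid m\in\Zp,\ f(m)\le18\theta m\}-2\ \in\ \Zp\cup\{\infty\},
\]
and define
\[
\vphi(\alpha)=\begin{cases}
(\theta,\psi_{K(\theta)}(\alpha))&\text{if $d_t-\theta t$ is bounded},\\
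(\theta,2)&\text{if $d_t-\theta t$ is unbounded from above},\\
(\theta,-1)&\text{otherwise}.
\end{cases}
\]
Pairs are ordered lexicographically. The function $\vphi$ is prefix-independent.

\subsection{Two-player arenas}

Fix $n$, and let $\ell=36n$ and $K=K(1/\ell)$. Then
\[
K=\inf\{f(m)\mid f(m)\le m/(2n)\}-2\ \ge\ g_f(n)-2 .
\]
The arena has $2\ell=72n$ nodes, forming two paths $u_1\to\dots\to u_\ell$ and $v_1\to\dots\to v_\ell$ colored by $0$. Min owns the first path and Max owns the second. There are $+$-edges from $u_\ell$ to $u_1$ and to $v_1$, a $-$-edge from $v_\ell$ to $v_1$, and a $\#$-edge from $v_\ell$ to $u_1$. Start at $u_1$. Exactly every $\ell$th color is non-zero, so every play $h$ has payoff $(1/\ell,\psi_K(h))$.

Up to zeros, a phase has the form $+^i-^j$. Min chooses $i\ge1$, and then Max chooses $j\ge0$. Max ensures $\psi_K=1$ by always taking $j=i$; note that he also wins if Min stays on her path forever. So every equilibrium has payoff $(1/\ell,1)$.

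Now take a strategy of Max with $s<K$ states of general memory. Whenever a phase begins, two of the choices $i=1,\dots,s+1$ bring the token to $v_1$ with the same memory state. Max answers both with the same $j$, possibly infinite. Min picks one of them with $i\ne j$. If $j$ is finite, the phase is not $K$-good, because $i\le K$. If $j$ is infinite, no further $+$ or $\#$ occurs. Thus Min ensures $\psi_K=0$, and this strategy of Max belongs to no equilibrium.

\subsection{One-player arenas}

It remains to prove that $\vphi\in\oneFMD(f)$. Fix $m$, and let $R=f(m)-2$. The skeleton $\cM$ has the $f(m)$ states $0,1,\dots,R,\bot$, with initial state $0$. The color $\#$ sends every state to $0$. Between $\#$'s, the skeleton stores the running sum as long as it stays in $[0,R]$. Once the sum leaves this interval, the skeleton stays in $\bot$ until the next $\#$.

Let $\cA$ be a one-player arena with at most $m$ nodes. We verify the assumption of Lemma~\ref{lem:uniform}. Take an infinite path $h$ in $\cM\times\cA$. Let $H$ be the strongly connected subgraph of $\cA$ formed by the edges that $h$ uses infinitely often. All cycles of $H$ are reachable from the start of $h$.

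\medskip

\emph{Reduction to equal densities.} Suppose that the cycles of $H$ do not all have the same density. Let Max be active, and let $\gamma$ be a simple cycle of $H$ of the largest density $\theta^*$. Give weight $1-\theta^*$ to the edges with non-zero colors and weight $-\theta^*$ to the others. No cycle of $H$ has positive weight. Hence there is a function $\pi$ on the nodes of $H$ such that every edge from $v$ to $v'$ has weight at most $\pi(v')-\pi(v)$. For some edge this inequality is strict, as otherwise all cycles would have density $\theta^*$. This edge is used infinitely often, so $d_t-\theta^*t\to-\infty$ along $h$. Therefore
\[
\vphi(h)\le(\theta^*,-1)<\vphi(\gamma^\omega).
\]
If Min is active, take a simple cycle $\gamma$ of the smallest density $\theta_*$. In the same way, $d_t-\theta_*t\to+\infty$, and $\vphi(h)\ge(\theta_*,2)>\vphi(\gamma^\omega)$.

\medskip

From now on, all cycles of $H$ have the same density $\theta$. Let $K=K(\theta)$. Every path that eventually stays in $H$ has bounded $d_t-\theta t$, so its payoff is $(\theta,\psi_K)$. We may assume that $\psi_K(h)$ is the value preferred by the active player; otherwise any simple cycle of $H$ will do.

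Put $L=2\theta m$. Every simple path or simple cycle in $H$ has at most $L$ non-zero colors, because it is part of a cycle of $H$ of length at most $2m$. Moreover,
\begin{equation}\label{eq:dich}
R\ge K\qquad\text{or}\qquad R\ge3L .
\end{equation}
Indeed, if $f(m)\le18\theta m$, then $K\le f(m)-2=R$. Otherwise, $R\ge f(m)/3>6\theta m=3L$.

Let $K'=\min(K,R)$. \emph{Mark} the edges of $\cM\times\cA$ that have color $+$ and leave state $K'$, and those that have color $\#$ and leave state $0$. Since $K'\le R$, a phase is $K'$-good if and only if it contains a marked edge or its closing $\#$-edge is marked.

\medskip

\emph{Case 1: Max is active and $\psi_K(h)=1$.} If some cycle of $H$ has a $+$ and no $\#$, then so does some simple cycle, and this cycle has $\psi_K=1$. Assume there is no such cycle. Then $h$ has infinitely many $\#$'s, and hence infinitely many $K$-good phases. These are $K'$-good, so $h$ uses some marked edge infinitely often.

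The edges of the product that $h$ uses infinitely often form a strongly connected graph. In it, take a simple cycle $\gamma$ through this marked edge. The cycle contains a $+$ or a $\#$, so by our assumption it contains a $\#$. Thus $\gamma^\omega$ has infinitely many $K'$-good phases.

We claim that these phases are $K$-good. This is clear if $K'=K$. Otherwise, $K'=R\ge3L$ by~\eqref{eq:dich}. A phase in $H$ has at most $L$ pluses, because erasing its cycles removes no plus and leaves a simple path. So a $K'$-good phase in $H$ satisfies (i), and is $K$-good. Hence $\psi_K(\gamma^\omega)=1$.

\medskip

\emph{Case 2: Min is active and $\psi_K(h)=0$.} If $h$ has finitely many $\#$'s, then $H$ has neither $\#$ nor $+$, and any simple cycle of $H$ will do. Otherwise, from some point on, the phases of $h$ lie in $H$ and are not $K$-good. We claim that each such phase can be replaced by a $\#$-free path in $H$, with the same endpoints in $\cA$, that is not $K'$-good.

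Only a phase that is $K'$-good but not $K$-good has to be changed. In this situation $K'<K$, so $K'=R\ge3L$ by~\eqref{eq:dich}. The phase violates (i), so its running sum reaches $R+1>L$. Decompose the corresponding prefix into a simple path and simple cycles. The simple path contributes at most $L$, so one of the cycles, say $Z$, has a positive sum. Let $a$ be a node of $Z$. By erasing cycles from the phase, obtain simple paths $P$ from its start to $a$ and $Q$ from $a$ to its end.

Both $PQ$ and $PZQ$ are $\#$-free and have at most $3L\le K'$ non-zero colors. So neither satisfies (ii) for $K'$. Their total sums differ, so one of them also violates (i). This proves the claim.

After these replacements, we get a path in $\cM\times\cA$ from the start of $h$ that eventually stays in $H$, has infinitely many $\#$'s, and uses only finitely many marked edges. Among the edges that it uses infinitely often, take a simple cycle $\gamma$ through a $\#$-edge. No phase of $\gamma^\omega$ is $K'$-good, so none is $K$-good. Hence $\psi_K(\gamma^\omega)=0$.

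\medskip

By Lemma~\ref{lem:uniform}, $\cA$ has an $\cM$-equilibrium. \qed

\section{Proof of Theorem~\ref{thm:dependent}}\label{sec:dependent}

For skeletons $\cM_1,\cM_2$, let $\cM_1\times\cM_2$ be the reachable part of the automaton that runs them in parallel. We first extend Theorem~\ref{thm:Kquant} to families of skeletons. For a one-element family, the statement below is that theorem.

\begin{prop}\label{prop:family}
Let $\cF$ be a family of $s$ skeletons such that $\cM_1\times\cM_2$ has at most $k$ states for all $\cM_1,\cM_2\in\cF$. Assume that every one-player arena with at most $s(2nk-1)$ nodes has an $\cM$-equilibrium for some $\cM\in\cF$. Then there are $\cM_1,\cM_2\in\cF$ such that all arenas with at most $n$ nodes have an $(\cM_1\times\cM_2)$-equilibrium.
\end{prop}
\begin{proof}
Consider the one-player arenas with at most $2nk-1$ nodes in which Max is active. We claim that some $\cM_1\in\cF$ gives equilibria in all of them. If not, pick for every $\cM\in\cF$ such an arena with no $\cM$-equilibrium. The disjoint union of these arenas is one-player and has at most $s(2nk-1)$ nodes. So it has an $\cM$-equilibrium for some $\cM\in\cF$. Restricting it to the arena picked for $\cM$ gives a contradiction.

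In the same way, some $\cM_2\in\cF$ works when Min is active. Both $\cM_1$-strategies and $\cM_2$-strategies are $(\cM_1\times\cM_2)$-strategies. It remains to apply Theorem~\ref{thm:Kquant} to $\cM_1\times\cM_2$.
\end{proof}

Now let $f$ be as in Theorem~\ref{thm:dependent}. For some $\beta<1/c$ there are infinitely many $m$ with $f(m)\le\beta\log m/\log\log m$. For large such $m$,
\[
f(m)^{cf(m)+2}\le m^{c\beta}\log^2m=o(m).
\]
So $g^*_f(n)$ is finite for every $n$. Take an $m$ attaining the infimum in its definition. Let $\cF$ consist of all skeletons with states $1,\dots,f(m)$ and initial state $1$. Every smaller skeleton is equivalent to one of these, by adding unreachable states. Put $s=|\cF|=f(m)^{cf(m)}$ and $k=f(m)^2$. Then $s(2nk-1)\le m$, so Proposition~\ref{prop:family} applies. It gives one skeleton with at most $f(m)^2=g^*_f(n)$ states for all arenas with at most $n$ nodes. \qed

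\section{Proof of Theorem~\ref{thm:sqrt}}\label{sec:sqrt}

\subsection{The payoff function}

For $N\ge5$, put $r=r(N)=\lceil7\log N\rceil$. Call a triple $(x,y,p)$ \emph{$N$-admissible} if
\begin{itemize}
\item $x,y$ are non-commuting binary words, $p\in\Zp$, and $|x|,|y|,p\le N$;
\item $p$ does not divide $i|x|+j|y|$ for any $i,j\ge0$ with $1\le i+j\le r$.
\end{itemize}
Given such a triple, call a non-empty sequence $z_1,\dots,z_t\in\{x,y\}$ \emph{minimal} if $p$ divides its total length, but does not divide the total length of any shorter non-empty block of consecutive terms. We call $z_1\cdots z_t$ a \emph{minimal word}. Admissibility gives $t>r$. The $t$ prefixes $z_1\cdots z_i$, $0\le i<t$, have different lengths modulo $p$, so $t\le p$.

Call two infinite sequences \emph{equivalent} if they have a common suffix.

\begin{lem}\label{lem:many}
For every $N$-admissible triple, the sequences $w^\omega$ with minimal $w$ belong to at least $N^2$ equivalence classes.
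\end{lem}
\begin{proof}
By the pigeonhole principle, every element of $\{x,y\}^p$ has a non-empty block whose total length is divisible by $p$. A shortest such block is minimal. A fixed minimal sequence occurs as a block of a uniformly random element of $\{x,y\}^p$ with probability at most $p2^{-r}$. Hence there are at least $2^r/p\ge N^6$ minimal sequences. By Theorem~\ref{thm:words}(a), they give different words, each of length at most $N^2$.

Fix a minimal word $w$. If $(w')^\omega$ is equivalent to $w^\omega$, then it is one of the at most $N^2$ shifts of $w^\omega$. A minimal word $w'$ is determined by this shift and by its length. So each class accounts for at most $N^4$ minimal words.
\end{proof}

There are countably many classes of ultimately periodic binary sequences. Assign an independent uniformly random bit to each of them. For a given $N$-admissible triple, the classes from Lemma~\ref{lem:many} all receive the same bit with probability at most $2^{1-N^2}$. The number of $N$-admissible triples is at most $N4^{N+1}$, and
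\[
\sum_{N\ge5}N4^{N+1}2^{1-N^2}<1 .
\]
So there is an assignment for which this never happens. Fix one. Let $\vphi(\alpha)$ be the bit of the class of $\alpha$ if $\alpha$ is ultimately periodic, and $0$ otherwise. Then $\vphi$ is prefix-independent and has the following property:
\begin{itemize}
\item[$(*)$] for all $N\ge5$ and all $N$-admissible triples, $\vphi$ takes both values on the sequences $w^\omega$ with minimal $w$.
\end{itemize}

For any non-commuting $x,y$, the triple $(x,y,r(N)(|x|+|y|)+1)$ is $N$-admissible when $N$ is large. So Lemma~\ref{lem:two} applies, and $\vphi\notin\FMD$.

\subsection{One-player arenas}

Let $k=\lfloor\sqrt{r^3N}\rfloor+1$, and let $N$ be large enough that $2k\le N$. We show that every one-player arena $\cA$ with at most $N$ nodes has an $\cM$-equilibrium for some skeleton $\cM$ with at most $2k=O(\sqrt N\log^{3/2}N)$ states. This will finish the proof.

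In every non-rigid component $S$ of $\cA$, fix a fork using Lemma~\ref{lem:fork}. Let $x_S,y_S$ be the colorings of its cycles. Their lengths are at most the number $|S|$ of nodes of $S$. There are at most $r^2$ numbers $i|x_S|+j|y_S|$ with $1\le i+j\le r$. Each of them is at most $r|S|$, so it has at most $r|S|/k$ divisors greater than $k$. Summing over all components, we get at most $r^3N/k<k$ such divisors. Hence some integer $p$ with $k<p\le2k$ makes all the triples $(x_S,y_S,p)$ $N$-admissible. Let $\cM$ count the steps of the play modulo $p$.

We verify the assumption of Lemma~\ref{lem:uniform}. Take an infinite path $h$ in $\cM\times\cA$, and let $S$ be the component of $\cA$ in which it eventually stays. If $S$ is rigid, any simple cycle of $S$ has the same payoff as $h$.

Otherwise, let $\gamma_1,\gamma_2$ be the chosen fork of $S$, with branching node $a$. Some node $(q,a)$ is reachable from the start of $h$. By $(*)$, there is a minimal sequence $z_1,\dots,z_t$ such that $(z_1\cdots z_t)^\omega$ has the payoff preferred by the active player. From $(q,a)$, follow the corresponding sequence of cycles $\gamma_1,\gamma_2$. Its total length is divisible by $p$, so we get a cycle $\gamma$ of the product.

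By minimality, $\gamma$ visits $a$ in pairwise different states of $\cM$. All other nodes of the fork have just one outgoing edge in it. So if $\gamma$ passed twice through some node of the product, following these edges would give two visits to $a$ in the same state. Thus $\gamma$ is simple, and Lemma~\ref{lem:uniform} gives an $\cM$-equilibrium. \qed

\end{document}
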